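\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}

\begin{document}

\title[On the local converse theorem for $GL_n$]{On the local converse theorem for $GL_n$ with arbitrary representations of the dual group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A supercuspidal representation of $GL_n$ over a non-archimedean local field is determined by its Rankin-Selberg $\gamma$-factors against $GL_r$, $r\le n/2$. We show that twists of bounded rank do not suffice, even if one uses the $\gamma$-factors of all algebraic representations of the dual group at once. In residual characteristic $p$, twists of rank at least $(n-1)/p$ are still needed. The bound $\lfloor n/2\rfloor$ remains optimal for all $n$ when $p=2$, and for all $n\ge 5$ when $p\equiv 1 \bmod n$.
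\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

This paper is about the following question: can the twists of large rank in the local converse theorem for $GL_n$ be traded for other representations of the dual group? We show that they cannot.

Let $F$ be a non-archimedean local field, of any characteristic, whose residue field has $q$ elements and characteristic $p$. Through the local Langlands correspondence \cite{LRS, HT, H2}, supercuspidal representations of $GL_n(F)$ are identified with irreducible $n$-dimensional representations $\phi$ of the Weil group $W_F$. Henniart \cite{H1} proved that $\phi$ is determined by the factors $\gamma(s,\phi\otimes\tau,\psi)$ with $\dim\tau\le n-1$. Jacquet's conjecture, that $\dim\tau\le\lfloor n/2\rfloor$ is enough, is a theorem of Chai \cite{C} and of Jacquet and Liu \cite{JL}. This bound was shown to be sharp by Adrian, Liu, Stevens and Tam \cite{ALST} for prime $n$, and by Adrian \cite{A} for general $n$, in both cases for $p$ large with respect to $n$.

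These results concern the standard representation of $GL_n(\mathbb{C})$. There is, however, a factor $\gamma(s,(R\circ\phi)\otimes\tau,\psi)$ for every algebraic representation $R$ of $GL_n(\mathbb{C})$. A conjecture stated by Ye and Zelingher \cite{YZ} predicted that twists by characters suffice if $R$ runs over the exterior powers. Adrian and Stevens \cite{AS} disproved it by an example with $n=4$. This leaves open whether some larger set of representations $R$ gives a converse theorem with twists by characters, or at least with twists of smaller rank than in Jacquet's conjecture. We treat the largest possible set. For $r\ge1$, write $\phi\sim_r\phi'$ if
\begin{equation}\label{equivalence}
\gamma(s,(R\circ\phi)\otimes\tau,\psi)=\gamma(s,(R\circ\phi')\otimes\tau,\psi)
\end{equation}
for \emph{every} algebraic representation $R$ of $GL_n(\mathbb{C})$ and every representation $\tau$ of $W_F$ of dimension at most $r$. For $n\ge2$, let $r_F(n)$ be the least $r\ge1$ such that $\phi\sim_r\phi'$ implies $\phi\cong\phi'$ for irreducible $\phi,\phi'$ of dimension $n$. By \cite{C, JL} we have $r_F(n)\le\lfloor n/2\rfloor$. Our main result is the following:

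\medskip

\noindent\textbf{Theorem A.} For every $F$ and every $n\ge2$, one has $r_F(n)\ge (n-1)/p$. Moreover,
$$r_F(n)=\lfloor n/2\rfloor$$
in each of the following cases:
\begin{itemize}
\item[(a)] $p^j\equiv\pm2 \bmod n$ for some $j\ge1$; in particular, $p=2$ and $n$ arbitrary;
\item[(b)] $n\ge5$, $p\nmid n(n-2)$ and $\gcd(n,q-1)>2$; in particular, $n\ge 5$ and $p\equiv1\bmod n$.
\end{itemize}

\medskip

So there is no local field over which twists of bounded rank suffice. Over every $F$, Jacquet's bound stays optimal for infinitely many $n$, for instance for $n=p^j+2$. For twists by characters we obtain the following:

\medskip

\noindent\textbf{Theorem A$'$.} Let $n\ge5$. There exist non-isomorphic irreducible $n$-dimensional representations $\phi,\phi'$ of $W_F$ with $\phi\sim_1\phi'$, except possibly when $n=p$, or when $n$ is odd and divides both $p+1$ and $q+1$.

\medskip

Here is an outline of the proof. We take $\phi=\Ind_E^F\theta$ and $\phi'=\Ind_E^F\theta\eta$, where $E/F$ is totally ramified and $\eta$ is trivial on $1+\p_E^2$. The idea of perturbing in this way a character whose level is $\pm2$ modulo $n$ comes from \cite{ALST, A}. The new difficulty is that $R\circ\phi$ is built from arbitrary monomials $\theta^\lambda$ in the conjugates of $\theta$. In some of these monomials the ramification cancels, and the perturbation is then exposed. We give two ways around this. In the first (Theorem \ref{first}), the leading terms of $\theta^\lambda$ and $\eta^\lambda$ are related by a power of the Frobenius map, so that $\eta^\lambda$ is trivial whenever cancellation occurs. In the second (Theorem \ref{second}), the two characters that survive a cancellation are Galois conjugate.

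We also have to control all $\tau$ of small dimension, including the primitive ones that exist when $p$ is small. For this we combine the theorem of Deligne and Henniart \cite{DH} with a form of the Gauss sum formula of Bushnell and Fr\"ohlich \cite{BF, B}.

\medskip

\noindent\textbf{Remark.} We do not determine $r_F(n)$ for all pairs $(F,n)$, and we do not know whether the exceptions in Theorem A$'$ are real.

\medskip

Theorem A has a global consequence, in the manner of Piatetski-Shapiro's counterexample for $GL_4$ (see \cite{CPS}). In its statement, the local factors are those defined by the local Langlands correspondence.

\medskip

\noindent\textbf{Theorem B.} Let $F$ be a completion of a global field with ring of adeles $\mathbb{A}$, and let $1\le r<r_F(n)$. There exist a cuspidal automorphic representation $\Pi$ of $GL_n(\mathbb{A})$ and an irreducible admissible representation $\Pi'$ which is not automorphic, with the following property. For every algebraic representation $R$ of $GL_n(\mathbb{C})$ and every automorphic representation $\tau$ of $GL_m(\mathbb{A})$ with $m\le r$, the pairs $(\Pi,\tau)$ and $(\Pi',\tau)$ have the same $L$- and $\varepsilon$-factors for $R\otimes\mathrm{std}$ at every place.

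\medskip

Section \ref{N} fixes the notation. In Section \ref{Pre} we describe how $\gamma$-factors change under a twist of small level, and we decompose $R\circ\Ind_E^F\theta$. Section \ref{Main} contains the two constructions, followed by the proofs of Theorems A, A$'$ and B.

\section{Notation}
\label{N}

All extensions of $F$ are finite and separable, and $|\cdot|$ is the extension of the absolute value of $F$ to an algebraic closure. For an extension $K$ we write $\mathcal{O}_K$, $\p_K$, $k_K$, $\varpi_K$ and $v_K$ for the ring of integers, its maximal ideal, the residue field, a uniformizer and the normalized valuation. We put $U_K^i=1+\p_K^i$, and $\mu_K$ is the group of roots of unity in $K$ of order prime to $p$.

An additive character of $K$ has \emph{level one} if it is trivial on $\p_K$ but not on $\mathcal{O}_K$. The case $R=\det$ of (\ref{equivalence}) forces $\det\phi=\det\phi'$, so the relation $\sim_r$ does not depend on $\psi$. We take $\psi$ of level one and put $\psi_K=\psi\circ\Tr_{K/F}$. If $K/F$ is tamely ramified, then $\psi_K$ has level one.

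Representations of Weil groups are complex, smooth, semisimple and finite dimensional. The restriction of $V$ to $W_K$ is denoted $V_K$, and characters of $W_K$ are identified with characters of $K^\times$. The \emph{slope} of an irreducible representation is its Swan exponent divided by its dimension. The slopes of a representation are those of its constituents, and the slope of a character is also called its \emph{level}. We use the following standard facts. If two irreducible representations have different slopes, then all slopes of their tensor product are equal to the larger one. Restriction to a tamely ramified extension multiplies slopes by the ramification index. For a fixed extension, restriction and induction take representations of bounded slopes to representations of bounded slopes.

For a character $\eta$ of $K^\times$ and a representation $V$ of $W_K$, put
$$\Delta_K(\eta,V)=\frac{\gamma(s,\eta\otimes V,\psi_K)}{\gamma(s,V,\psi_K)}.$$
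Recall that $\gamma$-factors are multiplicative in direct sums, and inductive on virtual representations of dimension zero \cite{T}.

\section{Preliminaries}
\label{Pre}

\subsection{Twisting by a character of small level}

The following is \cite[Th\'eor\`eme 4.6]{DH}. It holds over any non-archimedean local field.

\begin{theorem}[Deligne-Henniart]\label{DHtheorem}
Let $V$ be a representation of $W_F$ whose smallest slope $\alpha$ is positive. There exists $c(V)\in F^\times$ such that
$$\varepsilon(s,V\otimes W,\psi)=\det W(c(V))^{-1}$$
for every virtual representation $W$ of dimension zero whose slopes are less than $\alpha/2$.
\end{theorem}

\begin{corollary}\label{restriction}
Let $\eta$ be a character of $K^\times$ such that the slopes of $\Ind_K^F\eta$ and $\Ind_K^F1$ are less than $\alpha/2$. Then $\Delta_K(\eta,V_K)=\eta(c(V))^{-1}$.
\end{corollary}

\begin{proof}
Take $W=\Ind_K^F(\eta-1)$. Its determinant is $\eta|_{F^\times}$, and the $L$-factors of $V\otimes W$ and of its dual are trivial.
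\end{proof}

\begin{definition}
Let $t\ge1$, and let $\theta$ be a character of $K^\times$ of level $a>2t$. An element $b\in K^\times$ is a \emph{$t$-phase} of $\theta$ if $\theta(1+x)=\psi_K(bx)$ for all $x\in\p_K^{a-t}$. The $t$-phases of $\theta$ form a coset of $U_K^{t+1}$. A $1$-phase is simply called a \emph{phase}.
\end{definition}

The next lemma is a variant of the Gauss sum formula of \cite{BF, B}. We include the proof because we need the polynomial dependence on the phase.

\begin{lemma}\label{polynomial}
For every representation $\sigma$ of $W_K$ there is a monic polynomial $f_\sigma\in K[X]$ of degree $\dim\sigma$ with the following property. Let $\theta$ have level $a>2t$ and $t$-phase $b$, and suppose that $f_\sigma$ has no root of absolute value $|b|$. Then the slopes of $\theta\otimes\sigma$ are at least $a$, and
$$\Delta_K(\eta,\theta\otimes\sigma)=\eta(f_\sigma(b))^{-1}$$
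for every character $\eta$ trivial on $U_K^{t+1}$.

If $\psi_K$ has level one and $\sigma$ has only one slope $d$, then $f_\sigma$ is a power of $X$ when $d=0$, and all its roots have valuation $-d$ when $d>0$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is irreducible, of dimension $k$. Replacing $\psi_K(x)$ by $\psi_K(cx)$ divides $b$ by $c$ and multiplies $\Delta_K$ by $\eta(c)^k$. This amounts to replacing $f_\sigma(X)$ by $c^{-k}f_\sigma(cX)$, so we may also assume that $\psi_K$ has level one.

Let $d$ be the slope of $\sigma$, and let $\pi$ be the corresponding supercuspidal representation of $GL_k(K)$. Its depth is $d$. If $d>0$, then $\pi$ contains a simple stratum \cite{B, BK}. Hence there are a hereditary order $\mathfrak{A}$ with radical $\PP$ and period $e$, a matrix $\delta$ with $\delta\mathfrak{A}=\PP^{-ed}$, and a vector $w\neq0$ such that
\begin{equation}\label{stratum}
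\pi(1+x)w=\psi_K(\tr\delta x)\,w\qquad (x\in\PP^{\lfloor ed/2\rfloor+1}).
\end{equation}
All eigenvalues of $\delta$ have valuation $-d$. If $d=0$, then (\ref{stratum}) holds with $\mathfrak{A}$ maximal and $\delta=0$. We put $f_\sigma(X)=\det(X+\delta)$.

We have $v_K(b)=-a$, so the hypothesis says that $a\ne d$. Thus $\theta\otimes\sigma$ has slope $M=\max(a,d)$, and $y=b+\delta$ satisfies $y\mathfrak{A}=\PP^{-eM}$. Put $i=e(M-t)$. Since $M>2t$, we have $i>eM/2$ and $i\ge et+1$. The eigenvalues of any $x\in\PP^i$ have valuation at least $M-t$, and $2(M-t)>a$. Therefore $\theta(\det(1+x))=\psi_K(b\tr x)$, and $\pi'=\pi\otimes(\theta\circ\det)$ satisfies
$$\pi'(1+x)w=\psi_K(\tr yx)\,w\qquad(x\in\PP^i).$$

Let $h(g)=\langle\pi'(g)w,w^\vee\rangle$ be a matrix coefficient with $h(1)=1$. Let $\Phi$ be the function supported on $1+\PP^i$ with $\Phi(1+x)=\psi_K(-\tr yx)$. Its Fourier transform $\widehat\Phi$ is supported on $y+\PP^{1-i}=y(1+\PP^{et+1})$. The functional equation of \cite{GJ}, with the normalized absolute value $|\cdot|_K$, gives
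$$\int\widehat\Phi(g)\,h(g^{-1})\,|\det g|_K^{\frac{k+1}{2}-s}\,dg=\gamma(s,\pi',\psi_K)\,\mathrm{vol}(1+\PP^i).$$
Now replace $\pi'$ and $h$ by their twists by $\eta\circ\det$, keeping the same $\Phi$. The character $\eta\circ\det$ is trivial on $1+\PP^{et+1}$, which contains $1+\PP^i$. So the zeta integral on the right is still $\mathrm{vol}(1+\PP^i)$, while the left side is multiplied by $\eta(\det y)^{-1}$.
\end{proof}

\subsection{Algebraic representations of an induced parameter}
\label{weights}

Let $L/F$ be a Galois extension with group $\Gamma$. For an intermediate field $K$, write $\Gamma_K=\Gal(L/K)$. Fix an intermediate field $E$ of degree $n$ over $F$. A \emph{$K$-weight} is a function $\lambda:\Gamma_K\backslash\Gamma/\Gamma_E\to\mathbb{Z}$. For $x\in K^\times$, $\beta\in E$ and a character $\theta$ of $E^\times$, put
$$N_\lambda(x)=\prod_{g\in\Gamma_K\backslash\Gamma}g^{-1}(x)^{\lambda(g)}\in E^\times,\qquad
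\theta_K^\lambda=\theta\circ N_\lambda,\qquad
\beta_\lambda=\sum_{g\in\Gamma/\Gamma_E}\lambda(g)\,g(\beta)\in K.$$
A $K$-weight is also a $K'$-weight for $K\subset K'\subset L$, and $\theta_{K'}^\lambda=\theta_K^\lambda\circ N_{K'/K}$. For $x\in K$ one has
\begin{equation}\label{trace}
\Tr_{E/F}\Big(\beta\sum_{g\in\Gamma_K\backslash\Gamma}\lambda(g)\,g^{-1}(x)\Big)=\Tr_{K/F}(\beta_\lambda x).
\end{equation}
Indeed, when $\lambda$ is the characteristic function of $\Gamma_Kg\Gamma_E$, both sides are the trace of $g(\beta)x$ from $K\cdot g(E)$ to $F$.

\begin{lemma}\label{decomposition}
Let $\theta$ and $\eta$ be characters of $E^\times$ of finite order, and let $R$ be an algebraic representation of $GL_n(\mathbb{C})$. Then $R\circ\Ind_E^F\theta\eta-R\circ\Ind_E^F\theta$ is a $\mathbb{Z}$-linear combination of virtual representations
\begin{equation}\label{term}
\Ind_K^F\big(\omega\,\theta_K^\lambda\,\eta_K^\lambda\big)-\Ind_K^F\big(\omega\,\theta_K^\lambda\big),
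\end{equation}
where $F\subset K\subset L$, $\lambda$ is a $K$-weight and $\omega$ is a one-dimensional character of $\Gamma_K$. Consequently, $\Ind_E^F\theta\eta\sim_r\Ind_E^F\theta$ provided that
\begin{equation}\label{goal}
\Delta_K\big(\eta_K^\lambda,\ \omega\theta_K^\lambda\otimes\tau_K\big)=1
\end{equation}
for all such $K,\lambda,\omega$ and all irreducible representations $\tau$ of $W_F$ with $\dim\tau\le r$.
\end{lemma}

\begin{proof}
In a basis indexed by $\Gamma/\Gamma_E$, the representation $\Ind_E^F\theta$ has the form $w\mapsto t_\theta(w)P(w)$, where $t_\theta(w)$ is diagonal and $P=\Ind_E^F1$ is the permutation representation. The weights of the diagonal torus are the functions $\lambda:\Gamma/\Gamma_E\to\mathbb{Z}$, and $W_F$ permutes the weight spaces $R_\lambda$.

Let $W_K$ be the stabilizer of $\lambda$. It acts on $R_\lambda$ by $w\mapsto\lambda(t_\theta(w))\rho_\lambda(w)$, where $\rho_\lambda=(R\circ P)|_{R_\lambda}$ factors through $\Gamma_K$ and does not depend on $\theta$. We claim that the character $\lambda\circ t_\theta$ of $W_K$ is $\theta_K^\lambda$. It is enough to check this when $\lambda$ is the characteristic function of $\Gamma_Kg\Gamma_E$. Put $K'=K\cdot g(E)$ and $\theta'=\theta\circ g^{-1}\circ N_{K'/g(E)}$. Then
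$$\lambda\circ t_\theta=\det\Ind_{K'}^K\theta'\,/\,\det\Ind_{K'}^K1=\theta'|_{K^\times}=\theta_K^\lambda.$$

So $R\circ\Ind_E^F\theta$ is the sum of the $\Ind_K^F(\theta_K^\lambda\otimes\rho_\lambda)$ over the orbits of weights, and likewise for $\theta\eta$. Brauer's induction theorem, applied to $\rho_\lambda$, gives the first assertion. The second follows because the $\gamma$-factor of the tensor product of (\ref{term}) with $\tau$ is the left side of (\ref{goal}).
\end{proof}

\section{The equality of $\gamma$-factors}
\label{Main}

Fix $n\ge2$ and $r\ge1$. We call an integer $a$ \emph{$r$-separated} if
$$ja\not\equiv0,\pm1\bmod n\qquad\text{for }1\le j\le r.$$
If such an integer exists, then $2r<n$. Indeed, either $a$ is invertible modulo $n$, and one of $\pm a^{-1}$ is represented in $[1,n/2]$, or the order of $a$ in $\mathbb{Z}/n\mathbb{Z}$ is at most $n/2$.

\subsection{The inducing field}
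\label{field}

Write $n=p^\nu n_0$ with $p\nmid n_0$. Since $U_F^1$ has a quotient isomorphic to $\mathbb{Z}_p$, class field theory gives a totally ramified cyclic extension $E_1/F$ of degree $p^\nu$. Put $E=E_1(\varpi_F^{1/n_0})$. Let $F'$ be obtained from $F$ by adjoining the $n_0$-th roots of unity, and put $L=EF'$.

Then $E/F$ is totally ramified of degree $n$, the extension $L/E$ is unramified, and $L/F$ is Galois. We use the notation of Section \ref{weights} for these fields. The inertia group $I=\Gamma_{F'}$ is cyclic of order $n$, and it is a set of representatives for $\Gamma/\Gamma_E$.

Choose a uniformizer $\varpi$ of $E$ with $\varpi^{n_0}\in E_1$. For $i\in I$, let $z_i\in F'$ be the $n_0$-th root of unity with $i(\varpi)\equiv z_i\varpi\bmod\p_L^2$. For a weight $\lambda$ and an integer $j$, put
$$\widehat\lambda(j)=\sum_{i\in I}\lambda(i)z_i^{-j}\in\mathcal{O}_{F'}.$$
Finally, put $H=\varpi^{\mathbb{Z}}\mu_LU_L^2$, and let $u:L^\times\to\p_L/\p_L^2$ be the homomorphism with kernel $H$ such that $u(1+x)=x$.

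\begin{lemma}\label{H}
Suppose that $n_0>1$.
\begin{itemize}
\item[(a)] For $i\in I$ one has $i(\varpi)\in z_i\varpi U_L^2$. The group $H$ is $\Gamma$-stable and $u$ is $\Gamma$-equivariant.
\item[(b)] If $L/K$ is ramified, then $K^\times\subset H$. In particular $F'^\times\subset H$.
\item[(c)] Let $a$ be $r$-separated, and let $b\in H$ satisfy $v_L(b)\equiv-a\bmod n$. Then $Q(b)\in H$ for every non-zero $Q\in F[X]$ of degree at most $r$.
\item[(d)] Let $\eta$ be a character of $E^\times$ trivial on $H\cap E^\times$, and let $\lambda$ be a $K$-weight. Then $\eta_K^\lambda$ is trivial on $H\cap K^\times$. If $\eta_K^\lambda\ne1$, then $L/K$ is unramified and $\widehat\lambda(1)$ is a unit.
\end{itemize}
\end{lemma}

\begin{proof}
(a) An element $i'\in I$ of order prime to $p$ fixes $E_1$, so $i'(\varpi)=z_{i'}\varpi$. Since $n_0>1$, we can choose such an $i'$ with $z_{i'}\ne1$. Let $i\in I$ have $p$-power order. It commutes with $i'$, so the element $i(\varpi)/\varpi$ of $U_L^1$ is fixed by $i'$. But $i'$ acts on $U_L^1/U_L^2$ as multiplication by $z_{i'}$, and hence $i(\varpi)/\varpi\in U_L^2$. This proves the first assertion. The others follow because $\Gamma_E$ fixes $\varpi$.

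(b) After enlarging $K$, we may assume that $L/K$ is totally ramified of degree at least $2$. Then $K^\times$ is generated by $N_{L/K}(\varpi)$, $\mu_K$ and $U_K^1\subset U_L^2$. All of these lie in $H$.

(c) The non-zero monomials of $Q(b)$ lie in $H$ by (b), and their valuations differ pairwise by at least $2$.

(d) The first assertion follows from (a). Suppose that $\eta_K^\lambda\ne1$. Then $L/K$ is unramified by (b). Since $u(K^\times)\subset(\p_L/\p_L^2)^{\Gamma_K}=\p_K/\p_K^2$, the character $\eta_K^\lambda$ is non-trivial on $U_K^1=N_{L/K}(U_L^1)$. So $\eta_L^\lambda\ne1$. Now regard $\lambda$ as an $L$-weight. If $x\in L^\times$ and $u(x)=c\varpi$ with $c\in k_L$, then
$$u(N_\lambda x)=\sum_{i\in I}\sum_{h\in\Gamma_E}\lambda(i)\,h^{-1}i^{-1}(c\varpi)=\Tr_{k_L/k_F}\big(c\,\widehat\lambda(1)\big)\,\varpi.$$
This is not identically zero, so $\widehat\lambda(1)$ is a unit.
\end{proof}

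\subsection{The equality of $\gamma$-factors: characters of large level}

The following proposition applies to any extension $K/F$, wildly ramified or not.

\begin{proposition}\label{deep}
There is a constant $a_0$, depending only on $K/F$, $\psi$ and $r$, with the following property. Let $\theta$ be a character of $K^\times$ of level at least $a_0$, with a phase $b$ such that $|b|^j\notin|F^\times|$ for $1\le j\le r$. Let $\tau$ be an irreducible representation of $W_F$ with $\dim\tau\le r$. Then there is a non-zero $Q\in F[X]$ of degree at most $r$ such that
$$\Delta_K(\eta,\theta\otimes\tau_K)=\eta(Q(b))^{-1}$$
for every character $\eta$ of $K^\times$ trivial on $U_K^2$.
\end{proposition}

\begin{proof}
Let $f=f_{\tau_K}$ be the polynomial of Lemma \ref{polynomial}. We will approximate it by a polynomial over $F$. Fix $t\ge1$, to be chosen below. We first claim that
\begin{equation}\label{values}
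f(x)\in F^\times U_K^{t+1}
\end{equation}
whenever $x\in F$ is large enough, independently of $\tau$, and $f$ has no root of absolute value $|x|$.

For large $x$ there is a character $\chi$ of $F^\times$ with $\chi(1+y)=\psi(xy)$ for $|y|\le|x|^{-2/3}$. For small $y\in K$ we have $|N_{K/F}(1+y)-1-\Tr_{K/F}y|\le|y|^2$. So $\chi_K(1+y)=\psi_K(xy)$ in the same range, and $x$ is a $t$-phase of $\chi_K$ when $x$ is large. Put $V=\chi\otimes\tau$. By Lemma \ref{polynomial}, $\Delta_K(\eta,V_K)=\eta(f(x))^{-1}$ for all $\eta$ trivial on $U_K^{t+1}$, and the slopes of $V_K$ are at least the level of $\chi_K$. Hence the slope of the irreducible representation $V$ tends to infinity with $|x|$, uniformly in $\tau$. For large $x$, Corollary \ref{restriction} therefore applies to all these $\eta$. It gives $\eta(f(x))=\eta(c(V))$, which proves (\ref{values}).

Choose $c\in F^\times$ with $|\varpi_F|<|b/c|\le1$, and put $h(X)=f(cX)$. Write $\|\cdot\|$ for the largest absolute value of a coefficient of a polynomial. Among the elements $\varpi_F^{-i}$ with $0\le i\le2r$ we can find $r+1$, say $x_0,\dots,x_r$, whose absolute values differ from those of all roots of $h$. If $a_0$ is large, then so is $|c|$, and (\ref{values}) gives $y_i\in F^\times$ with $h(x_i)\in y_iU_K^{t+1}$. Let $Q_0\in F[X]$ be the polynomial of degree at most $r$ with $Q_0(x_i)=y_i$. By Lagrange interpolation,
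$$\|h-Q_0\|\le C\,|\varpi_K|^{t+1}\|h\|,$$
where $C$ depends only on $F$ and $r$. We choose $t$ so that $C|\varpi_K|^{t+1}\le|\varpi_K|^2|\varpi_F|^r$. In particular $\|Q_0\|=\|h\|$.

Let $z$ be any element of the algebraic closure with $|z|=|b/c|$. By the hypothesis on $b$, the non-zero monomials of $Q_0(z)$ have distinct absolute values. So $|Q_0(z)|\ge|\varpi_F|^r\|h\|$, and
$$|h(z)-Q_0(z)|\le\|h-Q_0\|\le|\varpi_K|^2|Q_0(z)|.$$
It follows that $f$ has no root of absolute value $|b|$, and that $f(b)\in Q_0(b/c)U_K^2$. We conclude by Lemma \ref{polynomial}, applied to the $1$-phase $b$, with $Q(X)=Q_0(X/c)$.
\end{proof}

\begin{theorem}\label{first}
Suppose that $a=p^j$ is $r$-separated for some $j\ge1$. Then $r_F(n)>r$.
\end{theorem}

\begin{proof}
The generators of $E$ over $F$ are dense in $E$, so we can choose one, $\beta_0$, in $\varpi^{-a}U_E^2$. Put $\beta=\varpi_F^{-N}\beta_0$, where $N$ is a large integer. The lower bounds that we impose on $N$ will not depend on $\lambda$ or $\tau$. Choose a character $\theta$ of $E^\times$ of finite order such that
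$$\theta(1+x)=\psi_E(\beta x)\qquad\text{for }|x|\le|\beta|^{-2/3}.$$
If $n_0>1$, let $\eta$ be a non-trivial character of $E^\times/(H\cap E^\times)\cong k_F$. If $n_0=1$, let $\eta$ be an unramified character of $E^\times$ of order $p$. Put $\phi=\Ind_E^F\theta$ and $\phi'=\Ind_E^F\theta\eta$.

Let $K,\lambda,\omega$ be as in Lemma \ref{decomposition}. For large $N$ we have
\begin{equation}\label{phase}
\omega\theta_K^\lambda(1+x)=\psi_K(\beta_\lambda x)\qquad\text{for }x\in K,\ |x|\le|\beta|^{-2/3}.
\end{equation}
Indeed, the finitely many characters $\omega$ are trivial in this range. Both sides are then multiplicative in $\lambda$, so it suffices to treat the finitely many characteristic functions of double cosets. For these, (\ref{phase}) follows from (\ref{trace}), since $|\beta||x|^2\le|\beta|^{-1/3}$ is small.

Take $K=L$ in (\ref{phase}). It shows that the $n$ characters occurring in $\phi_L$ are given by $1+x\mapsto\psi_L(g(\beta)x)$, $g\in\Gamma/\Gamma_E$, in the stated range. For large $N$ they are pairwise distinct there, because the conjugates of $\beta_0$ are distinct. The same formulas hold for $\phi'_L$. So $\phi$ and $\phi'$ are irreducible. On the line belonging to $g=1$, the group $W_E$ acts by $\theta$ in $\phi$ and by $\theta\eta$ in $\phi'$. Hence $\phi\not\cong\phi'$.

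It remains to check (\ref{goal}), and we may assume that $\eta_K^\lambda\ne1$. We claim that
\begin{equation}\label{claim}
|\beta_\lambda|=|\beta|,\qquad\text{and}\qquad \eta_K^\lambda(Q(\beta_\lambda))=1\ \text{ for all }0\neq Q\in F[X],\ \deg Q\le r.
\end{equation}

Suppose first that $n_0>1$. By Lemma \ref{H}(d), $\widehat\lambda(1)$ is a unit. Since $\lambda$ takes integer values and $a$ is a power of $p$, we have
$$\widehat\lambda(a)\equiv\widehat\lambda(1)^{a}\bmod\p_{F'}.$$
So $\widehat\lambda(a)$ is a unit as well. Lemma \ref{H}(a) now gives $\beta_\lambda\in\varpi_F^{-N}\,\widehat\lambda(a)\,\varpi^{-a}U_L^2$, and this coset lies in $H$ by Lemma \ref{H}(b). The claim follows from parts (c) and (d) of the same lemma.

Suppose next that $n_0=1$. Then $L=E$, the group $\Gamma$ is a $p$-group, and
$$v_E(N_\lambda x)=v_E(x)\sum_{g\in\Gamma_K\backslash\Gamma}\lambda(g).$$
As $\eta_K^\lambda\ne1$, we must have $K=E$ and $p\nmid\sum_g\lambda(g)$. Since $g(\beta)\in\beta U_E^1$ for all $g$, it follows that $|\beta_\lambda|=|\beta|$. The non-zero monomials of $Q(\beta_\lambda)$ have distinct valuations, all divisible by $p$. This proves the claim.

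By (\ref{phase}) and (\ref{claim}), for large $N$ the character $\omega\theta_K^\lambda$ has level at least $a_0$ and phase $\beta_\lambda$. As $a$ is $r$-separated, this phase satisfies the hypothesis of Proposition \ref{deep}. In both cases $\eta_K^\lambda$ is trivial on $U_K^2$. So Proposition \ref{deep} and (\ref{claim}) give (\ref{goal}).
\end{proof}

\subsection{The equality of $\gamma$-factors: characters of small level}

In this subsection we assume that $p\nmid n$. Then $L/F$ is tamely ramified, $\varpi^n\in F$, and $i(\varpi)=z_i\varpi$ for all $i\in I$. A symmetry argument replaces the interpolation used above.

\begin{proposition}\label{shallow}
Let $a\ge3$ be $r$-separated, and let $L/K$ be unramified. Let $\chi$ be a character of $K^\times$ such that $\chi_L$ has level $a$ and a phase in $\mu_L\varpi^{-a}$. Then $\Delta_K(\eta,\chi\otimes\tau_K)=1$ for every character $\eta$ trivial on $H\cap K^\times$ and every irreducible representation $\tau$ of $W_F$ with $\dim\tau\le r$.
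\end{proposition}

\begin{proof}
Let $k=\dim\tau$. The representation $\tau_L$ has a single slope, which lies in $\frac nk\mathbb{Z}$. It differs from $a$ because $ka\not\equiv0\bmod n$. Put $f=f_{\tau_L}$. Every $b\in\mu_L\varpi^{-a}$ is a phase of some character $\chi_b$ of $L^\times$ of level $a$, and Lemma \ref{polynomial} gives
$$\Delta_L(\eta',\chi_b\otimes\tau_L)=\eta'(f(b))^{-1}$$
for all $\eta'$ trivial on $U_L^2$. Both $\tau_L$ and $\psi_L$ are invariant under $i\in I$, and $\chi_b\circ i^{-1}$ has phase $i(b)$. By transport of structure,
\begin{equation}\label{symmetry}
f(i(b))\in i(f(b))\,U_L^2.
\end{equation}

Write $b=\zeta\varpi^{-a}$ with $\zeta\in\mu_L$. All roots of $f$ have the same absolute value, which is not $|b|$. So one monomial of $f(b)$ is strictly larger than the others, and its degree does not depend on $\zeta$. Factoring it out, we obtain
$$u\big(f(\zeta\varpi^{-a})\big)=\sum_{|j|\le r}d_j\zeta^j,$$
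where the $d_j\in\p_L/\p_L^2$ do not depend on $\zeta$. Now (\ref{symmetry}) reads
$$\sum_{|j|\le r}d_jz_i^{-aj}\zeta^j=z_i\sum_{|j|\le r}d_j\zeta^j.$$
The characters $\zeta\mapsto\zeta^j$ with $|j|\le r$ are distinct, since $2r<n\le\#\mu_L$, and so they are linearly independent over $k_L$. Hence $d_j\ne0$ forces $-aj\equiv1\bmod n$, which is excluded. Therefore $f(b)\in H$.

Finally, let $V=\chi\otimes\tau_K$, and let $b\in\mu_L\varpi^{-a}$ be a phase of $\chi_L$. The slopes of $V$ are at least $3$. We apply Corollary \ref{restriction} over the base field $K$. For the unramified extension $L/K$ it gives $\eta'(c(V))=\eta'(f(b))$ for all $\eta'$ trivial on $U_L^2$. So $c(V)\in H\cap K^\times$. For the trivial extension it gives $\Delta_K(\eta,V)=\eta(c(V))^{-1}=1$.
\end{proof}

\begin{theorem}\label{second}
Let $a$ be $r$-separated, with $3\le a<n$ and $p\nmid an$. Suppose that $F$ contains an $n$-th root of unity $z$ with $z^a\ne1$. Then $r_F(n)>r$.
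\end{theorem}

\begin{proof}
Since $a<n$, we have $\mathcal{O}_L/\p_L^{a+1}=k_L[\varpi]/(\varpi^{a+1})$. The derivation $D=\varpi\,d/d\varpi$ of this ring commutes with $\Gamma$. For $j\in\{1,a\}$ and $x\in U_L^1$, let $u_j(x)$ be $j^{-1}$ times the term of degree $j$ in $D(x)/x$. Extending by zero on $\varpi^{\mathbb{Z}}\mu_L$, we obtain $\Gamma$-equivariant homomorphisms
$$u_j:L^\times\to\p_L^j/\p_L^{j+1}.$$
We have $u_1=u$. Since $a\ge3$, we also have
\begin{equation}\label{ua}
u_a(1+c\varpi^{a-1}+c'\varpi^a)=c'\varpi^a\qquad(c,c'\in\mathcal{O}_{F'}).
\end{equation}
We represent $u_j(x)$ by an element of $\mu_L\varpi^j\cup\{0\}$. This representative lies in $K$ when $x$ does.

Define characters of $E^\times$ by $\theta_j(x)=\psi_E(\varpi^{-j}u_j(x))$. By (\ref{trace}), for every $K$-weight $\lambda$,
\begin{equation}\label{thetaj}
(\theta_j)_K^\lambda(x)=\psi_K\big(\widehat\lambda(j)\,\varpi^{-j}u_j(x)\big).
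\end{equation}
In particular, $(\theta_j)_K^\lambda$ is trivial unless $\widehat\lambda(j)$ is a unit.

Let $g\in I$ be the element with $z_g=z$. Since $z\in F$, it is central in $\Gamma$, and so it preserves every intermediate field. Put
$$\theta=\theta_a\theta_1,\qquad \eta=(\theta_1\circ g)/\theta_1,\qquad\phi=\Ind_E^F\theta,\qquad\phi'=\Ind_E^F\theta\eta.$$
The character $\eta$ is trivial on $H\cap E^\times$.

By (\ref{thetaj}), the constituents of $\phi_L$ and $\phi'_L$ have the form
$$x\mapsto\psi_L\big(c\,\varpi^{-a}u_a(x)+c'\varpi^{-1}u_1(x)\big),$$
and such a character determines $(c,c')\in k_L^2$. The pairs that occur are $(z_i^{-a},z_i^{-1})$ for $\phi_L$, and $(z_i^{-a},zz_i^{-1})$ for $\phi'_L$, with $i\in I$. Each list has $n$ distinct members, so $\phi$ and $\phi'$ are irreducible. The pair $(1,z)$ occurs in the second list. It does not occur in the first, because $z^a\ne1$. Hence $\phi\not\cong\phi'$.

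We now check (\ref{goal}). Suppose first that $\widehat\lambda(a)$ is not a unit. Then $\theta_K^\lambda=(\theta_1)_K^\lambda$. As $g$ is central, it fixes $\omega$ and commutes with $N_\lambda$. Therefore
$$\omega\theta_K^\lambda\eta_K^\lambda=(\omega\theta_K^\lambda)\circ g.$$
So the virtual representation (\ref{term}) is zero, and (\ref{goal}) holds.

Suppose now that $\widehat\lambda(a)$ is a unit. We may assume that $\eta_K^\lambda\ne1$, so $L/K$ is unramified by Lemma \ref{H}(d). Put $\chi=\omega\theta_K^\lambda$. By (\ref{ua}), (\ref{thetaj}) and the relation $\Tr_{L/F'}(\varpi^{-1})=0$, we have
$$\chi_L(1+x)=\psi_L\big(\widehat\lambda(a)\varpi^{-a}x\big)\qquad(x\in\p_L^{a-1}).$$
As $\mathcal{O}_{F'}^\times\subset\mu_LU_L^2$, the character $\chi_L$ has level $a$ and a phase in $\mu_L\varpi^{-a}$. Proposition \ref{shallow} and Lemma \ref{H}(d) now give (\ref{goal}).
\end{proof}

\subsection{Proofs of the main theorems}

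\begin{proof}[Proof of Theorem A]
Put $r=\lfloor(n-2)/p\rfloor$. If $r\ge1$, then $p$ is $r$-separated, because $2\le jp\le n-2$ for $1\le j\le r$. Theorem \ref{first} gives $r_F(n)\ge r+1\ge(n-1)/p$. If $r=0$, this inequality holds by definition.

For the second assertion we need only the lower bound, and we may assume that $n\ge4$. Put $r=\lfloor n/2\rfloor-1$. Every integer congruent to $\pm2$ modulo $n$ is $r$-separated. In case (a) we apply Theorem \ref{first}. In case (b) the field $F$ contains an $n$-th root of unity $z$ with $z^2\ne1$, and we apply Theorem \ref{second} with $a=n-2$.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
If $p\not\equiv0,\pm1\bmod n$, we apply Theorem \ref{first} with $a=p$ and $r=1$. If $p\equiv0\bmod n$, then $n=p$.

Suppose that $p\equiv\pm1\bmod n$. Then $p\nmid n$, $p\ge n-1$ and $q\equiv\pm1\bmod n$. If $q\equiv1\bmod n$, we are in case (b) of Theorem A. Otherwise $n$ divides both $p+1$ and $q+1$. If moreover $n$ is even, then $n\ge6$, and Theorem \ref{second} applies with $r=1$, $a=3$ and $z=-1$.
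\end{proof}

\begin{proof}[Proof of Theorem B]
Choose non-isomorphic irreducible $\phi\sim_r\phi'$ of dimension $n$. They have the same determinant, so after a common unramified twist both have finite image. Let $\pi$ and $\pi'$ be the corresponding supercuspidal representations, and let $v$ be the place with completion $F$. By \cite[Appendice 1]{H0}, there is a cuspidal automorphic representation $\Pi$ with $\Pi_v\cong\pi$. Let $\Pi'$ be obtained from $\Pi$ by replacing $\pi$ with $\pi'$. An automorphic representation of $GL_n(\mathbb{A})$ with a supercuspidal component is cuspidal \cite{L}. So, by strong multiplicity one \cite{JS}, $\Pi'$ is not automorphic.

The local factors have to be compared only at $v$. Let $\tau_0$ be an irreducible representation of $W_F$ with bounded image and $\dim\tau_0\le r$. Then $L(s,(R\circ\phi)\otimes\tau_0)$ is determined by the zeros of the $\gamma$-factor, so it is the same for $\phi$ and $\phi'$. The $L$- and $\gamma$-factors attached to the parameter of $\tau_v$ are products of shifts of those attached to such $\tau_0$, and the same holds for the contragredients. So the $L$- and $\gamma$-factors agree, and therefore so do the $\varepsilon$-factors.
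\end{proof}

\end{document}
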